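\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}
\setenumerate[0]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Stability of non-local undercompressive waves]{Kinetic function and stability of undercompressive travelling waves of a non-local generalised Korteweg-de Vries-Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Korteweg-de Vries-Burgers equation with cubic flux and one-sided diffusion of order $4/3$, which models hydraulic jumps in two-layer flows. For every pair of end states allowed by the known necessary conditions, we construct an undercompressive travelling wave and prove that it is non-linearly asymptotically stable. No smallness or largeness of the parameters is assumed. The wave occurs at the largest dispersion coefficient for which the given left state and speed admit any travelling wave. It has exactly one extremum, and its end states are related by an analytic, strictly decreasing kinetic function. The proof continues the kink of the modified Korteweg-de Vries equation up to the sonic limit. Its main ingredients are a representation formula that controls the algebraic tail of the profile and a weighted coercivity estimate.
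\end{abstract}

\maketitle

\emph{Keywords.} fractional derivative, undercompressive shocks, kinetic relation, asymptotic stability

\emph{Math.Subj.Class.} 35B35, 35C07, 35L67, 26A33

\tableofcontents

\section{Introduction}
This paper concerns the selection and the stability of undercompressive travelling waves of
\begin{equation}\label{EE}
\partial_t u+\partial_x u^3=\partial_x\DD[u]+\tau\partial_x^3u\,,\quad x\in\R\,,\ t\ge0,
\end{equation}
where $\tau>0$ and $\DD$ is the one-sided derivative of order $\alpha=1/3$,
\[
\DD[v](x)=d\int_{-\infty}^x\frac{v'(y)}{(x-y)^{1/3}}\,dy=\frac d3\int_0^\infty\frac{v(x)-v(x-y)}{y^{4/3}}\,dy\,.
\]
Here $d=1/\Gamma(2/3)=0.73848\ldots$, and the second expression defines $\DD$ on $C^1_b(\R)$.

The order $1/3$ is dictated by the triple-deck description of a laminar boundary layer, and the cubic flux by the presence of two fluid layers, see \cite{Kluwick,NV}. The computations in \cite{NV} point to jumps that violate the Lax condition. To use such jumps in the inviscid model one has to know two things. The first is the \emph{kinetic function}, which assigns the right state to the left state and should be monotone, see \cite{HL,LeFloch}. The second is whether the inner structure of the jump survives perturbations.

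For local diffusion the waves and the kinetic function are explicit \cite{JMS}; general concave-convex fluxes are treated in \cite{BL}. Howard and Zumbrun \cite{HZ} reduced non-linear stability to a spectral condition, which Dodd \cite{Dodd} verified for small diffusion. The more recent stability results \cite{BBHY,CEKS,DYZZ,EHK} deal with classical or degenerate shocks. For non-local diffusion, stability is known for monotone classical waves with a convex flux \cite{AHS,ACH}. Achleitner, Cuesta and Diez-Izagirre \cite{ACD} obtained undercompressive waves, for $0<\alpha<1$, by shooting in $\tau$. That method does not describe their shape, their dependence on the end states or their stability.

A wave $u=\phi(\xi)$, $\xi=x-ct$, with limits $\phi_\pm$ at $\pm\infty$ satisfies
\begin{equation}\label{TWP}
\tau\phi''+\DD[\phi]=\phi^3-\phi_-^3-c(\phi-\phi_-)\,,\qquad c=\phi_-^2+\phi_-\phi_++\phi_+^2\,.
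\end{equation}
The third zero of the right-hand side is $\phi_c=-\phi_--\phi_+$. The wave is undercompressive if $\phi_+<\phi_c<\phi_-$, and then $\phi_-+\phi_+>0$ is necessary for existence \cite{ACD}. Together these conditions read
\begin{equation}\label{range}
-\phi_-<\phi_+<-\phi_-/2\,.
\end{equation}
Our two theorems cover this whole range.

\begin{thm}[Kinetic function]\label{main1}
There is an increasing homeomorphism $T:(\frac12,1)\to(T_0,\infty)$, with analytic inverse and $500<T_0<2700$, such that the following holds. Let $\phi_\pm$ satisfy \eqref{range} and set $\tau_*=\phi_-^{-10}\,T(-\phi_+/\phi_-)$.
\begin{enumerate}
\item For $\tau=\tau_*$, \eqref{TWP} has a solution $\phi\in C_b^\infty(\R)$ connecting $\phi_-$ to $\phi_+$. Its only critical point is a non-degenerate minimum, and
\[
\phi(\xi)-\phi_+\sim-\frac{d\,(\phi_--\phi_+)}{3\phi_+^2-c}\,\xi^{-1/3}\quad\mbox{as }\xi\to\infty\,.
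\]
\item For $\tau>\tau_*$, no solution of \eqref{TWP} connects $\phi_-$ to $\phi_+$ or to $\phi_c$.
\end{enumerate}
\end{thm}

For fixed $\tau$, the kinetic function is therefore $\phi_+=-\phi_-T^{-1}(\tau\phi_-^{10})$. It is defined for $\phi_->(T_0/\tau)^{1/10}$, is strictly decreasing, and starts from the sonic line $\phi_+=-\phi_-/2$.

\begin{thm}[Asymptotic stability]\label{main2}
Let $\phi_\pm$ satisfy \eqref{range}, let $\tau=\tau_*$, let $\phi$ be the wave of Theorem~\ref{main1} and put $a=3\phi_-/(5\sqrt{2\tau})$. There are $\delta_0,C,\gamma>0$ such that, if
\[
\delta:=\|u_0-\phi\|_{H^1}+\|e^{-ax}(u_0-\phi)\|_{L^2}\le\delta_0\,,
\]
then the solution of \eqref{EE} with datum $u_0$ is global. Moreover, for some $|x_\infty|\le C\delta$, the function $v(t,\xi)=u(t,\xi+ct+x_\infty)-\phi(\xi)$ satisfies
\[
\|v(t)\|_{H^1}\le C\delta\,,\qquad \sup_{\xi\le\gamma t}|v(t,\xi)|\le C\delta e^{-\gamma t}\,,\qquad\lim_{t\to\infty}\|v(t)\|_{L^\infty(\R)}=0\,.
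\]
\end{thm}

The perturbation need not have zero mass. There are two limitations. We treat only the physical order $1/3$, because the proof depends on explicit constants. Also, $\tau_*$ is characterised as the largest coefficient that admits a wave, but we do not exclude waves of a different shape for smaller $\tau$. The uniqueness question of \cite{ACD} is thus not settled here.

The paper is structured as follows. Section~\ref{sec:pre} introduces a class of \emph{admissible} profiles, defined by three closed conditions. In Section~\ref{sec:kin} we prove Theorem~\ref{main1} by continuation within this class, relying on two results whose proofs are postponed. The first, proved in Section~\ref{sec:control}, says that the defining conditions always hold strictly. The difficulty is that the equation has no maximum principle, and that its linearisation in the tail has oscillatory modes and degenerates in the sonic limit. We freeze the linearisation at the point under study, so that the remainder is non-negative and vanishes there to second order. The second result is a coercivity estimate, proved in Section~\ref{sec:stab} together with Theorem~\ref{main2}. There we use integrated perturbations as in \cite{Pego} and one-sided weights as in \cite{PW}. The reduction to a Schr\"odinger form with one negative direction is in the spirit of \cite{BBHY}. The appendices treat the linear equation with constant coefficients.

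Decimal constants are rounded in the safe direction. Inequalities called elementary involve explicit functions of one variable.

\section{Preliminary results}\label{sec:pre}

\subsection{Rescaling and a representation formula}
Put $\phi=\phi_-(1-U)$ and let $x$ denote from now on the variable $\phi_-\xi/\sqrt{2\tau}$. Then \eqref{TWP} becomes
\begin{equation}\label{U}
U''+\e\DD[U]=g(U):=Ur(U)\,,\qquad r(U)=2(U-1)(U-2)+\kappa\,,
\end{equation}
where
\begin{equation}\label{par}
\e^6=\frac{32}{\tau\phi_-^{10}}\,,\qquad \kappa=2(b-1)(2-b)\,,\qquad b=1-\frac{\phi_+}{\phi_-}\,.
\end{equation}
Condition \eqref{range} means $\frac32<b<2$, and $\kappa$ ranges over $(0,\frac12)$. A \emph{profile} is a solution $U\in C^2_b(\R)$ with $U(-\infty)=0$ and $U(\infty)=b$; it belongs to $C^\infty_b(\R)$. For $\e=\kappa=0$ the translates of the kink $1+\tanh x$ are profiles. We write
\[
p=U',\quad n=-U',\quad w=U-\tfrac32,\quad q=g'(U),\quad F=\e\DD[U],
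\]
and $M=\partial_x^2+\e\DD-q$, so that $Mp=0$. The Taylor remainder
\[
B(V,U)=g(V)-g(U)-g'(U)(V-U)=2(V-U)^2(V+2U-3)
\]
is non-negative if $V\ge0$ and $U\ge\frac32$. For a constant $q>0$, $\GG_q$ is the integrable fundamental solution of $\partial_x^2+\e\DD-q$, described in Appendix~\ref{app:G}.

\begin{lem}\label{frozen}
Let $U$ be a bounded solution of \eqref{U} with $\e>0$, and let $q(x)>0$. Then
\begin{equation}\label{rep}
U^{(j)}(x)=\int_{y\ne0}\GG_{q(x)}^{(j)}(y)\,B\big(U(x-y),U(x)\big)\,dy\,,\qquad j=1,2,3.
\end{equation}
\end{lem}
\begin{proof}
For fixed $x$, $(\partial^2+\e\DD-q(x))U$ differs from $B(U,U(x))$ by a constant. We convolve with $\GG_{q(x)}$ and differentiate. The jumps of $\GG'$ and $\GG''$ at $0$ do not contribute, as $B(U(\cdot),U(x))$ has a double zero at $x$.
\end{proof}

\subsection{Behaviour in the far field}
Let $\mu_0$ be the positive zero of $P_-(z)=z^2+\e z^{1/3}-g'(0)$.

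\begin{lem}\label{ends}
\begin{enumerate}
\item A bounded solution that is sufficiently small on $(-\infty,x_1]$ satisfies there
\[
U=Ke^{\mu_0x}-\frac{6K^2}{P_-(2\mu_0)}e^{2\mu_0x}+O(|K|^3e^{3\mu_0x})\,.
\]
The expansion can be differentiated, $K$ determines $U$, and $U$ has the sign of $K$ on all of $\R$.
\item Every bounded solution that is uniformly close to a given profile, with nearby parameters and $\e\ge0$, is a profile, and
\begin{equation}\label{decay}
|p|+|p'|\le C\big(e^{-|x|/C}+\e(1+|x|)^{-4/3}\big)\,.
\end{equation}
\end{enumerate}
The constants are locally uniform.
\end{lem}
\begin{proof}
Let $\GG=\GG_{g'(0)}$ and $N=2U^3-6U^2$. Since $U=\GG*N$, on $x<x_1$ we have $U=K'e^{\mu_0x}+\GG*(N1_{x<x_1})$. This is a contraction on small balls of both $L^\infty$ and $e^{\mu_0x}L^\infty$, so $U=O(e^{\mu_0x})$. Adding $e^{\mu_0y}/P_-'(\mu_0)$ to $\GG(y)$ turns the equation into a Volterra equation, whose iteration gives the expansion and uniqueness. By \cite[Lemma~2.3]{ACD}, $\int_0^{U(x)}g=\frac12p^2+\int_{-\infty}^xpF$ is positive if $K\neq0$, so $U$ never vanishes.

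For (ii) we use $p=\GG_{g'(b)}*((q-g'(b))p)$. The factor $q-g'(b)$ is small on a half-line $x\ge X$, and $|p|\le Ce^{x}$ for $x\le X$. The equation on $x\geq X$ is a contraction in $L^\infty$ and, by \eqref{Gbound}, in the weighted norm corresponding to \eqref{decay}. Hence \eqref{decay} holds, and $U$ tends to a zero of $g$, which must be $b$.
\end{proof}

\subsection{Admissible profiles and some elementary bounds}
For a positive profile we set $\mu=p/U$ and $\sigma=F/U$. Throughout, $\nu=5/4$.

\begin{df}
A profile with $\e>0$ and $0<\kappa<\frac12$ is \emph{admissible} if there is $x_M$ such that, with $s=x-x_M$ and $\ell=s+1.4$,
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $p>0$ and $\mu'\le0$ for $s<0$, and $p\le0$ for $s\ge0$;
\item $\mu\ge\frac74-U$ for $s\le0$;
\item $Z:=n'+\nu n\le0.36/\ell$ for $s\ge0$.
\end{enumerate}
We call $s\le0$ the \emph{rise} and $s\ge0$ the \emph{tail}, write $U_M=U(x_M)$, and normalise $U(1.3)=\frac32$.
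\end{df}

In the rest of this section $U$ is admissible. On the rise, a bar denotes the mean $\bar f=2U^{-2}\int_{-\infty}^xfUp\,dy$. Multiplying \eqref{U} by $p$ and integrating, and then using $\mu'+\mu^2+\sigma=r(U)$, we obtain
\begin{equation}\label{energy}
J:=(2-U)^2-\mu^2=\bar\sigma-\kappa\,,\qquad \mu'=\bar\sigma-\sigma-U(2-U)\,.
\end{equation}

\begin{lem}\label{rise}
We have $0.891\e-\frac1{16}\le\kappa\le1.044\e$, hence $\e\le0.6314$. On the rise, $\sigma$ is non-increasing, $U<2$, $\mu\le2-U$ and
\[
\e\mu^{1/3}\le\sigma\le\e\mu_0^{1/3},\qquad\bar\sigma\le(1.26-0.109U)\e\,,\qquad J\le0.3-0.07U\,.
\]
Also $\bar\sigma\ge0.891\e$ where $U\le\frac74$. Finally, for $s\ge0$,
\begin{equation}\label{H}
H(s):=\frac{\e d}3\int_0^\infty\frac{p(x_M-y)}{(s+y)^{4/3}}\,dy\le\frac{2\e d}{3}(s+0.9)^{-4/3}.
\end{equation}
\end{lem}
\begin{proof}
The monotonicity of $\sigma$ and the first bounds on it follow from (A1) and
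\[
\sigma(x)=\frac{\e d}3\int_0^\infty\Big(1-e^{-\int_{x-y}^x\mu}\Big)y^{-4/3}dy\,.
\]
Thus $J\ge J(x_M)\ge0$, which gives $U<2$ and $\mu\le2-U$. Comparison with the kink yields $U(x-y)/U(x)\ge e^{-2y}+\frac12U(x)(e^{-2y}-e^{-4y})$. Hence $\sigma\le(1.26-0.1637U)\e$, and the upper bound on $\bar\sigma$ follows. At $x_M$ it reads $\kappa+(2-U_M)^2\le(1.26-0.109U_M)\e$, so $\kappa\le1.042\e+0.003\e^2$.

At a given level $U$, the quantity $F=\e d\int_0^U(x(U)-x(v))^{-1/3}dv$ increases if the slopes at lower levels increase. By (A2) we may compare with the logistic function with limit $\frac74$. At $U=\frac74$, Plancherel's formula gives
\[
\kappa+\tfrac1{16}\ge\bar\sigma\ge\e\Big(\frac74\Big)^{1/3}\pi^{-4/3}\int_0^\infty\frac{z^{4/3}}{\sinh^2z}\,dz\ge0.891\e\,,
\]
the integral being $2^{-1/3}\Gamma(\frac73)\sum_{j\ge1}j^{-4/3}=3.4029\ldots$. This gives the bounds on $\e$, $\kappa$ and $J$, and also $U(\sigma-\kappa)\le0.22$.

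Consequently $U''=2U(U-1)(U-2)-U(\sigma-\kappa)\ge-1$, so that $p(x_M-y)\le\min\{y,1\}$. As $U_M<2$, the integral in \eqref{H} is at most $\int_0^{5/2}\min\{y,1\}(s+y)^{-4/3}dy$. For $s=0$ this is less than $2.29<2\cdot0.9^{-4/3}$. The reverse Minkowski inequality with exponent $-4/3$ extends the bound to $s>0$.
\end{proof}

By (A2) and the normalisation,
\begin{equation}\label{marks}
U(-1)\le0.17\,,\qquad\int_{-\infty}^{1.3}U\le\log7<1.3\cdot\tfrac32\,,\qquad U\ge\tfrac53\ \mbox{ on }[2,x_M]\,.
\end{equation}

\begin{lem}\label{plateau}
We have $x_M\le10/\e$. If $\kappa>\frac38$, then $x_M\le6$.
\end{lem}
\begin{proof}
Suppose $x_M\ge X\ge6$ and let $\e_1=\min\{\e,0.359\}$. In
\[
-\sigma'(x)=\frac{\e d}{3U(x)}\int_0^\infty\big(p(x-y)-\mu(x)U(x-y)\big)y^{-4/3}dy
\]
the integrand is non-negative. Keeping only $y\le X+1$, we get
\[
-\sigma'\ge\frac{\e_1d}3(X+1)^{-4/3}\big(0.89-(X+1)\mu\big)\quad\mbox{on }[2,X].
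\]
Let $Y=U_M-U$ and $Y_1=U_M-\frac53<\frac13$. Since $Y''=U(\sigma-r(U))$, $\sigma(X)\ge\sigma(x_M)\ge r(U_M)$ and $U\int_x^X\mu\le Y$, it follows that
\[
Y''\ge\big(1+\tfrac{10}3Y_1\big)Y+0.365\,\e_1(X+1)^{-4/3}(X-x)\quad\mbox{on }[2,X]\,.
\]
As $Y(X)\ge0\ge Y'(X)$, backward integration gives
\[
Y_1\ge Y(2)\ge0.365\,\e_1(X+1)^{-4/3}\sum_{j\ge0}\big(1+\tfrac{10}3Y_1\big)^j\frac{(X-2)^{2j+3}}{(2j+3)!}\,.
\]
For $X=10/\e\ge15$ the right-hand side exceeds $1$. If $\kappa>\frac38$, then $\e_1=0.359$, and for $X=6$ the first four terms exceed $0.22+0.55Y_1>Y_1$. Both are contradictions.
\end{proof}

Since $n(x_M)=0$, a bound $Z\le K/\ell+K'$ with $K,K'\geq0$ implies $n\le KI(s)+0.8K'$, where $I'+\nu I=1/\ell$ and $I(0)=0$. We have
\begin{equation}\label{I}
I(s)\le\min\Big\{0.302,\ \frac7{6(s+2)},\ \frac{0.8}\ell\Big(1+\frac{1.72}\ell\Big)\Big\}\,.
\end{equation}
The first bound holds because $I(1.25)<0.299$, so $I$ peaks after $s=1.25$. The second function changes from a subsolution to a supersolution at $s=2.08\ldots$, where it exceeds $0.28>I$. The third follows from
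\begin{equation}\label{shift}
\frac1{\ell-y}\le\frac1\ell\Big(1+\frac{y+y^2/1.4}\ell\Big)\,,\qquad0\le y\le s\,.
\end{equation}

\begin{lem}\label{lower}
On the tail, $w\ge\frac13(s+6)^{-1/6}$ and
\begin{equation}\label{qlow}
6w+6w^2\ge q\ge6w+4w^2\ge\underline q(s):=2(s+6)^{-1/6}+\tfrac49(s+6)^{-1/3}.
\end{equation}
If $\kappa>\frac38$, then also $w^2\ge0.24\,\e(s+6)^{-1/3}$ on the tail, and $w\ge0.341x^{-1/6}$ for $x\ge6$.
\end{lem}
\begin{proof}
We have $q=6w+6w^2-(\frac12-\kappa)$, and $2w^2\ge\frac12-\kappa$ on the tail because $U\ge b$. If $\kappa\le\frac38$, then $w\ge\frac14$ and the lemma follows.

For any $\kappa$, \eqref{marks} gives $\int_{-\infty}^xU\le xU(x)$ on $[1.3,x_M]$. Jensen's inequality, applied to the contribution of the rise to $F$, then yields
\begin{equation}\label{Flow}
F\ge\e d\,x^{-1/3}(U-\Lambda)\quad(x\ge1.3)\,,\qquad\Lambda=\int_0^{s}n\Big[\Big(\frac x{s-s'}\Big)^{1/3}-1\Big]ds',
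\end{equation}
with $\Lambda=0$ on the rise. Suppose that $n\le K/(s+2)$. We substitute $v=(s'+2)/(s+2)$, put $v_0=2/(s+2)$ and use $\int_0^1((1-v)^{-1/3}-1)\,dv/v<0.742$ to get
\begin{equation}\label{Lam}
\Lambda\le K\Big(0.742-\frac{v_0}3+\frac{(x_M-2)_+}6\,v_0\,(0.742-\log v_0)\Big)\,.
\end{equation}

Let $\kappa>\frac38$. With $K=0.42$ and $x_M\le6$ we find $\Lambda\le0.444$, hence $\sigma\ge\frac12\e x^{-1/3}$. Put $\hat w=\frac12\max\{\e,0.478\}^{1/2}x^{-1/6}$. As $\kappa\le1.044\e$,
\[
w''=U\big(2w^2-\tfrac12+\kappa-\sigma\big)\le2U(w^2-\hat w^2)\quad\mbox{for }x\ge1.3\,.
\]
Let $E=\hat w(1.3)e^{-0.99(x-1.3)}$. The function $w-\hat w+E$ vanishes at $1.3$ and is positive at infinity. At a negative minimum we would have $\hat w''-0.99^2E\le-3E(2\hat w-E)$. This is false for $x\le20$, where $2\hat w-E\ge0.33$, and for $x\ge20$, where $\hat w''>E$. Thus $w\ge\hat w-E\ge0.987\hat w$ for $x\ge6$. The bounds in terms of $s$ follow, as $w$ is non-increasing on the tail and $x\le s+6$.
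\end{proof}

\section{The kinetic function: Proof of Theorem~\ref{main1}}\label{sec:kin}
We use the following two results, which are proved in Sections~\ref{sec:control} and \ref{sec:stab} independently of this section.

\begin{thm}\label{control}
Let $U$ be admissible. Then $\mu_0>\frac74$, and $\mu'<0$ and $\mu>\frac74-U$ for $s\le0$. Moreover, $n>0$ for $s>0$, $Z<0.36/\ell$ for $s\ge0$, and $F>0$ on $\R$.
\end{thm}

\begin{thm}\label{coercive}
Let $U$ be admissible. For $\gamma_0>0$ small enough, set
\[
m=e^{-6s/5}+10^{-8}m_1\,,\qquad m_1=\int_0^{1/2}k^2e^{-(k+\gamma_0)s}dk\,,\qquad\|V\|_m^2=\int mV^2.
\]
There is $c_0>0$ such that, whenever $\|V\|_m+\|V'\|_m<\infty$ and $\int mUV=0$,
\[
\QQ(V):=-2\int mV\,MV'\ \ge\ c_0\big(\|V\|_m^2+\|V'\|_m^2\big)\,.
\]
\end{thm}
The form $\QQ$ is extended from test functions by continuity.

\subsection{Comparison of solutions}
Let $M^*$ be the formal adjoint of $M$; it contains the reflection $\DD^*$ of $\DD$. Suppose that $M^*\psi=0$, with $\psi$ decaying exponentially at $+\infty$. If $Y\in C^2_b[x_1,\infty)$ vanishes at $x_1$ and is extended by zero, then
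\begin{equation}\label{green}
\psi(x_1)Y'(x_1^+)+\int_{x_1}^\infty\psi\,MY=0\,.
\end{equation}

\begin{lem}\label{adjoint}
If $U$ is admissible, there is such a $\psi$ that is positive on $[1.3,\infty)$.
\end{lem}
\begin{proof}
Let $\lambda>0$ solve $\lambda^2+\e\lambda^{1/3}=g'(b)$. For large $X$ the equation
\[
\psi(x)=e^{-\lambda x}+\int_X^\infty\GG_{g'(b)}(y-x)\,(q(y)-g'(b))\,\psi(y)\,dy
\]
is a contraction in $e^{-\lambda x/2}L^\infty(X,\infty)$. Its solution extends uniquely to the left, since $M^*\psi=0$ is a Volterra equation in that direction. The kernel $|x|^{-1/3}$ is positive definite, so $\int_x^\infty\psi'\DD^*[\psi]\le0$. Multiplication by $\psi'$ therefore gives $q\psi^2(x)\ge-\int_x^\infty q'\psi^2$. As $q'<0$ for $s>0$, $\psi$ has no zero on the tail, and we take it positive there.

Suppose that $\psi$ has a last zero $x_1\in[1.3,x_M)$. The function $Y=\mu(x_1)U-p$ vanishes at $x_1$, is negative before $x_1$, and satisfies $MY=-\mu(x_1)B(0,U)<0$ after $x_1$. Replacing $Y$ by zero before $x_1$ only decreases $MY$ after $x_1$. This contradicts \eqref{green}.
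\end{proof}

\begin{lem}\label{compare}
Let $U$ be admissible with parameters $(\e,\kappa)$. Let $\tilde U$ be a bounded positive solution of \eqref{U} with $\tilde U(-\infty)=0$ and parameters $0<\tilde\e\le\e$, $\tilde\kappa\ge\kappa$. If $\tilde\e=\e$, or if $\tilde U$ is admissible, then $(\tilde\e,\tilde\kappa)=(\e,\kappa)$.
\end{lem}
\begin{proof}
Assume that the parameters differ. Let $R$ be the ratio of the slopes of $\tilde U$ and $U$ at the same level, and $R_*$ its supremum over lower levels. Initially $R=\tilde\mu_0/\mu_0>1$. Put $\theta=\tilde\e/\e$ and $A=\tilde\kappa-\kappa+(1-\theta)\bar\sigma$, and let $A_0$, $\sigma_0$ be the values of $A$, $\sigma$ at level $0$. Then $A\le A_0\le A\sigma_0/\bar\sigma$.

As long as $R>1$ and $U\le\frac32$, we have $\theta\sigma\le\tilde\sigma\le\theta R_*^{1/3}\sigma$ and, by \eqref{energy},
\[
\mu^2(R^2-1)=\tilde\kappa-\kappa+\overline{\sigma-\tilde\sigma}\,.
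\]
Hence $R_*^2\le1+A_0\mu^{-2}$. By (A2), $\overline{\mu^{-2}}\le\frac89(6-\log7)<3.61$. Chebyshev's inequality for monotone functions and Lemma~\ref{rise} give
\[
\mu^2(R^2-1)\ge A-\tfrac16A_0\,\bar\sigma\,\overline{\mu^{-2}}\ge A\big(1-\tfrac{3.61}6\sigma_0\big)\ge0.52A>\tfrac13A_0\,.
\]
So $R$ stays above $1$ up to the level $\frac32$, where $R>R_*^{1/3}$. From now on $R$ and $R_*$ are the values at that level, and $\tilde U$ is shifted to reach it at $x=1.3$.

For $x>1.3$ let $f=\e d\int_{-\infty}^{1.3}U'(y)(x-y)^{-1/3}dy$, and define $\tilde f$ with $\tilde U$ in place of $U$. Then $\tilde f\le R_*^{1/3}f<Rf$. The function $Y=\tilde U-U-(R-1)(U-\frac32)$ has a double zero at $1.3$. Extended by zero, it satisfies for $x>1.3$
\begin{align*}
MY={}&B(\tilde U,U)+(\tilde\kappa-\kappa)\tilde U+(\e-\tilde\e)\DD[\tilde U]\\
&+(R-1)\big(B(\tfrac32,U)-g(\tfrac32)\big)+Rf-\tilde f>0\,.
\end{align*}
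Here we used $g(\frac32)<0$ and, if $\tilde\e<\e$, Theorem~\ref{control} for $\tilde U$. This contradicts \eqref{green}.
\end{proof}

Thus each $\e$ carries at most one admissible profile, and $\kappa$ is a strictly increasing function of $\e$ on the set of such profiles.

\subsection{Continuation: end of the proof}
\begin{proof}[Proof of Theorem~\ref{main1}]
We regard \eqref{U}, with $U(1.3)=\frac32$, as a polynomial equation for $(U,\kappa)\in C_b^2\times\R$ with parameter $\e$. Its derivative is
\[
\mathcal A(v,k)=(Mv-kU,\,v(1.3))\in C_b\times\R\,.
\]

{\bf STEP 1:} \emph{Small $\e$.} At the kink $\mathcal A$ is invertible, because $\int pU\ne0$. We obtain a branch of profiles with $\kappa'(0)=\int p\DD[U]/\int pU>0$. By \eqref{decay}, there is $X$ such that $U>\frac74$ and $\DD[p]\le-\frac d3x^{-4/3}$ for $x\ge X$ and all small $\e$. Hence $p''\ge qp+\frac{\e d}3x^{-4/3}$ there. In view of \eqref{decay}, $p$ must have a first zero $x_M>X$. It is convex and decreasing on $[X,x_M]$, and it has no positive maximum afterwards. Together with Lemma~\ref{ends}(i) and the closeness to the kink, this gives (A1) and (A2). Condition (A3) follows from \eqref{decay} if $X$ is large.

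{\bf STEP 2:} \emph{Solutions near an admissible profile are admissible.} On compact sets this follows from Theorem~\ref{control}, and near $-\infty$ from Lemma~\ref{ends}(i). Near $+\infty$, (A3) follows from \eqref{decay}. Finally, in \eqref{rep} with $j=1$, the oscillatory part of $\GG$ contributes $O(x^{-8/3})$ by \eqref{decay}. The other parts of $\GG'$ are negative, and the region $y>x+1$ contributes at most $-x^{-4/3}/C$. Hence $p<0$ for large $x$, uniformly.

{\bf STEP 3:} \emph{At an admissible profile $\mathcal A$ is bounded below.} Let $Mv=kU$ with $v\in C^2_b$. From $v=\GG_{g'(0)}*((q-g'(0))v+kU)$ we get $v=O(e^x)$ at $-\infty$. Choose $j$ so that $V=\int_{-\infty}^xv-jU$ satisfies $\int mUV=0$. Then $\QQ(V)=-2k\int mUV=0$, so $V=0$ by Theorem~\ref{coercive}. Thus $v=jp$ and $k=0$, and $\mathcal A$ is injective.

Now let $\mathcal A(v_i,k_i)\to0$ with $\|v_i\|_\infty+|k_i|=1$. The $v_i$ are bounded in $C_b^2$. By injectivity, $k_i\to0$ and $v_i\to0$ locally. Suitable translates of $v_i$ then converge to a bounded non-zero solution of $v''+\e\DD[v]=qv$ with $q=g'(0)$ or $q=g'(b)$. Lemma~\ref{G} excludes this.

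{\bf STEP 4:} \emph{The global branch.} Let $(0,\e^*)$ be the maximal interval to which the branch extends with admissible profiles and invertible $\mathcal A$. We know that $\e^*\le0.6314$ and that $\kappa(\e)$ is analytic and strictly increasing. Suppose that its limit at $\e^*$ is less than $\frac12$. By Lemmas~\ref{rise} and \ref{plateau}, a sequence of profiles converges locally to a solution satisfying (A1)--(A3) and $U\ge b$ on the tail. This solution is a profile, and the convergence is uniform by monotonicity near $\pm\infty$. The limit of $\mathcal A$ is bounded below and is a norm limit of invertible operators, so it is invertible. By Step~2 and uniqueness the branch extends past $\e^*$, a contradiction.

Hence $\kappa$ maps $(0,\e^*)$ onto $(0,\frac12)$, and $0.478\le\e^*\le0.6314$ by Lemma~\ref{rise}. Through \eqref{par} this defines $T$, with $T_0=32(\e^*)^{-6}$. Statement (i) follows from Theorem~\ref{control} and from $g(U)\sim F\sim\e d\,b\,x^{-1/3}$, a consequence of \eqref{decay}. If $\tau>\tau_*$, the parameters $(\e,\tilde\kappa)$ of \eqref{TWP} satisfy $\e<\e^*$ and $\tilde\kappa>\kappa(\e)$. A connecting solution would be positive by Lemma~\ref{ends}(i), which Lemma~\ref{compare} forbids. This proves (ii).
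\end{proof}

\section{Control of admissible profiles: Proof of Theorem~\ref{control}}\label{sec:control}
Let $U$ be admissible and $q_1=0.863$. We divide the tail according to the size of $q$. As $\underline q(250)>q_1$, Lemmas~\ref{rise} and \ref{lower} show that on the tail
\begin{equation}\label{far}
q<q_1\quad\Longrightarrow\quad s>250\,,\quad w<0.1322\,,\quad\kappa>0.465\,,\quad\e>0.445\,.
\end{equation}

\begin{lem}\label{near}
We have $Z<0.36/\ell$ wherever $q\ge q_1$ on the tail. Moreover, $n\le0.175\e$ for $s\ge0$, $n\le0.114\e$ for $s\ge4$, and $F>0$ on $\R$.
\end{lem}
\begin{proof}
We extend $n$ by zero to $s<0$, so that $-n''+qn=\e\DD[n]+H$ on the tail. Since $n\ge0$, we have $\DD[n]\le e^{-\nu s}\DD[e^{\nu s}n]$. Therefore
\begin{equation}\label{Zeq}
-Z'+\nu Z\le(\nu^2-q)_+n+\e d\int_0^sy^{-1/3}e^{-\nu y}Z(s-y)\,dy+H\,.
\end{equation}
Let $K\ge0.57\e$. We claim that $Z-K/\ell$ cannot have a global maximum $K'\ge0$ at a point where $q\ge q_1$. At such a point $-Z'\ge K/\ell^2$. The terms in \eqref{Zeq} that contain $K'$ can be dropped, because $\nu>(\nu^2-q_1)/\nu+\e\nu^{-2/3}$. We multiply by $\ell/K$ and use \eqref{H}. If $s\le1$, then $q\geq\nu^2$ and $e^{-\nu y}\ell\le\ell-y$, and we get
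\[
1.25+\frac1\ell-0.701s^{2/3}\le\frac{0.864\,\ell}{(s+0.9)^{4/3}}\,.
\]
If $s\ge1$, then \eqref{I} and \eqref{shift} give
\[
0.705+\frac{0.433}\ell-0.8\big(\nu^2-\max\{\underline q(s),q_1\}\big)_+\Big(1+\frac{1.72}\ell\Big)\le\frac{0.864\,\ell}{(s+0.9)^{4/3}}\,.
\]
It is elementary that both inequalities are false. The two sides of the first are closest at $s=1$ ($0.965$ against $0.882$). The tight points of the second are $s=1$ ($0.885$ against $0.882$) and $s\approx250$ ($0.143$ against $0.138$).

The choice $K=0.36$ proves the first assertion. The choice $K=0.57\e$ gives $Z\le0.57\e/\ell+K'$, where by \eqref{far} and (A3) we may take $K'=0$ if $\kappa\le0.465$, and $K'=0.36/251\le0.0033\e$ otherwise. The bounds on $n$ follow from \eqref{I}. Finally, $F>0$ on the rise, and on the tail it follows from \eqref{Flow} once $\Lambda<\frac32$. We know this if $\kappa>\frac38$. Otherwise \eqref{Lam} and Lemma~\ref{plateau} give $\Lambda\le0.665\e(0.742+0.13x_M)<1.2$.
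\end{proof}

\begin{lem}\label{farlem}
We have $n>0$ and $Z<0.36/\ell$ wherever $q<q_1$ on the tail.
\end{lem}
\begin{proof}
We fix such a point $x$ and use \eqref{rep} with the notation of the appendices. Write $B(y)=B(U(x-y),U(x))$ and $v=y/\ell$. We claim that
\begin{equation}\label{Bmaj}
B(y)\le\min\{0.41v^2+1.85v_+^3,\ 2.03\}\,.
\end{equation}
For $v\le\frac34$, (A3) and \eqref{I} give $|U(x-y)-U(x)|\le0.3|\log(1-v)|$, so $B\le0.41\log^2(1-v)$. For $0\le y\le s$ we have $B\le B(2,U(x))\le1$, and for all $y$ we have $B\le(1+2w)^3\le2.03$. These three bounds imply \eqref{Bmaj}.

By \eqref{qlow} and \eqref{far}, $P(7(s+6)^{-1/2})<0$, so $\lambda\ge7(s+6)^{-1/2}$. From $\omega^2\le q+\e\omega^{1/3}$ we get $\omega\le1.25$, so $|z_1+\nu|\le1.77$. Lemma~\ref{roots}(i) gives $\zeta\ell\ge145$ and
\begin{equation}\label{osc}
2|\chi|\int_0^\infty e^{-\zeta y}B\,dy\le1.3\Big(\frac{0.82}{\zeta^3\ell^2}+\frac{11.1}{\zeta^4\ell^3}\Big)\le\frac{4.8}{q^{3/2}\ell^2}\,.
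\end{equation}

\emph{Positivity.} For $y\ge s+7$, \eqref{marks} gives $B(y)\ge B(0,U(x))=4U(x)^2w\ge\frac32q$. For $k\le\lambda$ the denominator in \eqref{rho} is at most $q^2$. As $\lambda(s+7)>100$, we get $\int e^{-k(s+7)}\rho\,dk\ge0.246\,\e q^{-2}(s+7)^{-4/3}$. Hence
\[
n\ge\frac{0.16}{q\,\ell^{4/3}}-\frac{4.8}{q^{3/2}\ell^2}>0\,,
\]
because $4.8\,\underline q^{-1/2}\ell^{-2/3}\le0.131$ for $s\ge250$.

\emph{The bound on $Z$.} We have $Z=-\int(\GG''+\nu\GG')B$. The part $y<0$ is at most $0.82(\lambda+\nu)/(\lambda^2P'(\lambda)\ell^2)$, and $\lambda P'(\lambda)\ge q/3$. The oscillatory part is at most $1.77$ times \eqref{osc}. The remaining part is at most $\nu\iint k\rho(k)e^{-ky}B(y)\,dk\,dy$.

The denominator in \eqref{rho} is at least $\frac34\max\{(q-k^2)^2,\e^2k^{2/3}\}$. Hence $\rho\le\rho_0+\rho_1$, where $\rho_0=0.368\,\e q^{-2}k^{1/3}$ and
\[
\rho_1=\frac{6k^2}q\rho_0\quad\mbox{if }k^2\le\frac q2\,,\qquad\rho_1=\frac{0.368}{\e k^{1/3}}\quad\mbox{otherwise}.
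\]
By \eqref{far}, $\int k^{-2}\rho_1\,dk\le1.24q^{-7/3}$. For $\rho_1$ we use $B\le2.26v^2$. For $\rho_0$ we use the polynomial in \eqref{Bmaj}, continued by a constant for $v\ge1$, and integrate by parts. Altogether,
\[
\ell Z\le\frac{1.88\,\e}{q^2\ell^{1/3}}+\frac1\ell\Big(\frac{7.1}{q^{7/3}}+\frac{8.5}{q^{3/2}}+\frac{2.46}q\Big(1+\frac\nu\lambda\Big)\Big)\,.
\]
The first term is at most $0.22$, since $q^2\ge36w^2\ge8.64\,\e(s+6)^{-1/3}$. After inserting the lower bounds for $q$ and $\lambda$, the second term decreases in $s$, and it is less than $0.13$ at $s=250$. Thus $\ell Z\le0.35$.
\end{proof}

\begin{lem}\label{positive}
We have $U''(x_M)<0$, and $n>0$ for $s>0$.
\end{lem}
\begin{proof}
Where $q\ge q_1$ on the tail, \eqref{rep} and Lemma~\ref{filter} give
\begin{equation}\label{ode}
n''+2an'+a^2n>0\quad\mbox{for all }a\in[\zeta,\zeta+0.8\eta]\,,
\end{equation}
with $\zeta$ and $\eta$ evaluated at $q(x)$. If $U''(x_M)=0$, this would force $p<0$ just before $x_M$. So $U''(x_M)<0$.

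Suppose that $x_0$ is the first zero of $n$ after $x_M$, and denote values at $x_0$ by a subscript $0$. By Lemma~\ref{farlem}, $q\ge q_0\ge q_1$ on $[x_M,x_0]$, so $\zeta_0\ge0.767$ by Lemma~\ref{roots}(ii). The rate $\beta=-n'/n$ goes from $-\infty$ to $+\infty$ on this interval, and \eqref{ode} reads $\beta'<(\beta-a)^2$.

Let $x_1$ be the last point where $\beta=\zeta_0$. On $[x_1,x_0]$,
\[
U-U_0\le\zeta_0^{-1}n(x_1)e^{-\zeta_0(x-x_1)}\le0.15e^{-\zeta_0(x-x_1)}.
\]
Lemma~\ref{roots}(ii) then gives
\[
0\le\zeta-\zeta_0\le\Delta e^{-\zeta_0(x-x_1)},\qquad\Delta=4.66\,n(x_1)\,\frac{1.15+2w_0}{q_0}\,.
\]
By \eqref{qlow} the last fraction is at most $1.64$. If $x_1\le x_M+4$, then $w_0\ge w(x_1+4)-0.15e^{-3}\ge0.2$, and the fraction is at most $1.14$. Whatever the position of $x_1$, Lemma~\ref{near} now yields $\Delta\le0.95\e$. On the other hand, $2\zeta_0\eta_0\ge0.726\e$ by \eqref{rootid}. Hence $\Delta^2/(2\zeta_0)<0.8\eta_0$.

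As long as $\beta\le\zeta_0+0.8\eta_0\le\zeta+0.8\eta$, we may take $a=\max\{\beta,\zeta\}$, and we get $\beta'<(\zeta-\zeta_0)^2$. Integrating from $x_1$, we see that $\beta$ never reaches $\zeta_0+0.8\eta_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{control}]
Only the statements on the rise remain. Lemma~\ref{rise} gives $\mu_0^2\ge3.7$. If $U\le1$, then by \eqref{energy}
\[
\bar\sigma-\sigma\le\e(\mu_0^{1/3}-\mu^{1/3})\le\e\mu_0^{-5/3}(\mu_0^2-\mu^2)\le\tfrac14U(4-U)<U(2-U)\,.
\]
If $1\le U\le\frac32$, then $\mu\ge\frac14$ and $\bar\sigma-\sigma\le0.4<U(2-U)$. In both cases $\mu'<0$. If $U\ge\frac32$, then $(U^2\mu')'=U^2(r'(U)p-\sigma')\ge0$, so $U^2\mu'\le U_MU''(x_M)<0$.

We have $U_M>\frac74$, by Lemma~\ref{lower} if $\kappa>\frac38$ and because $U_M>b$ otherwise. Suppose that equality holds in (A2) at some $s<0$. There $(\mu+U)'=0$, that is, $\sigma=\kappa-\frac38+\frac34\mu$. Also $J=\frac1{16}+\frac\mu2$, so Lemma~\ref{rise} gives $0<\mu\le0.27$ and $\bar\sigma\le1.1\e$. Hence
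\[
\frac7{16}-\frac\mu4=\bar\sigma-\sigma\le\Big(\kappa+\frac1{16}+\frac\mu2\Big)\Big(1-\frac{\sigma}{1.1\e}\Big)\,.
\]
If $\kappa\le\frac38$, this contradicts $\sigma/\e\ge\mu^{1/3}\ge2.39\mu$. If $\kappa>\frac38$, then \eqref{Flow} at $x_M\le6$ also gives $\sigma/\e\ge0.4$. Thus $\sigma/\e\ge0.3+\mu$, which is again a contradiction.
\end{proof}

\section{Stability: Proofs of Theorems~\ref{coercive} and \ref{main2}}\label{sec:stab}

\subsection{The coercivity estimate}
Let $\QQ_\gamma$ be the form $\QQ$ with $e^{-\gamma s}$ in place of $m$, and let $Y=e^{-\gamma s/2}V$. Since $\mathrm{Re}\,(a+i\xi)^{4/3}\le a^{4/3}$ for $a>0$, Plancherel's formula gives
\begin{equation}\label{Qg}
\QQ_\gamma(V)\ge\gamma\int3Y'^2+\Big(q-\frac{q'}\gamma-\Pi(\gamma)\Big)Y^2,\qquad\Pi(\gamma)=\frac{\gamma^2}4+\e\Big(\frac\gamma2\Big)^{1/3}.
\end{equation}
Let $\Phi=1-U$, so that $q=6\Phi^2-2+\kappa$. By Lemma~\ref{rise}, $\QQ_{6/5}(V)\ge\frac65\mathcal H(Y)$, where
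\[
\mathcal H(Y)=\int3Y'^2+(6\Phi^2-2.42+10\Phi p)Y^2.
\]
Set $\Omega_0=0.955$. Let $\Omega=\Omega_0$ on the rise and $\Omega=\min\{\Omega_0,6\Phi^2-2.42\}$ on the tail. By Lemma~\ref{lower}, $\Phi\le-0.68$ and $\Omega\ge0.354$ for $0\le s\le34$. Everywhere $\Omega\ge-1$.

\begin{lem}\label{schr}
Let $x_*$ be the point where $\Phi=-\frac5{12}$, and let $Y\in H^1(\R)$.
\begin{enumerate}
\item If $Y(x_*)=0$, then $\mathcal H(Y)\ge\int\Omega Y^2$.
\item In general, $\mathcal H(Y)\ge-0.911\int_{s\le34}\Omega Y^2-\int_{s>34}Y^2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\theta=\theta(\Phi)$, expanding $3(Y'-\theta Y)^2\geq0$ gives $\mathcal H(Y)\ge\int\mathcal VY^2$ with
\[
\mathcal V=6\Phi^2-2.42-3\theta^2+(10\Phi+3\theta_\Phi)p\,.
\]

(i) Put $y=\Phi+\frac34$, so that (A2) reads $p\ge y(\frac74-y)$. On $x>x_*$ we define $\theta$ piecewise, continuously in $x$. Where $0<y<\frac13$ on the rise, we take $\theta=4.25y/(1-3y)$. Then
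\[
\mathcal V-\Omega_0\ge y\Big(\frac{5.25\cdot4.25}{1-3y}-9-7.5\cdot1.75\Big)\ge0\,.
\]
Where $y\le0$ we take $\theta=-\frac53(\Phi^2-\frac9{16})$, so $\mathcal V-\Omega_0=3.6|\theta|-3\theta^2\ge0$. On the rest of the tail we take $\theta=0$, so $\mathcal V\ge\Omega$. The boundary term at $x_*$ vanishes because $Y(x_*)=0$.

On $x<x_*$ we use Bargmann's argument \cite{Bargmann}. Since $Y(x)^2\le(x_*-x)\int_{x<x_*} Y'^2$, it suffices to show that $\int_{x<x_*}(x_*-x)W_+\,dx\le1$ for $W=\frac98-2\Phi^2-\frac{10}3\Phi p$. By (A2), $W\le0$ where $\Phi\ge\frac38$, and the points where $\Phi=\frac38$ and $\Phi=0$ lie within $1.163$ and $0.663$ of $x_*$. The integral is thus at most $\frac9{16}1.163^2+\frac53(\frac5{12})^2\,0.663<0.96$.

(ii) Let $S=1-\Phi^2$ and $\theta=\frac65\Phi+\frac23S$. Then
\[
\mathcal V=-0.74+S\big(1.92+1.2\Phi-\tfrac43S\big)-(3.6+6\Phi)(S-p)\,.
\]
The middle term is non-negative and $p\le S$, so $\mathcal V\ge-0.74$ where $\Phi\le-0.6$. Elsewhere on the rise, (A2) and Lemma~\ref{rise} give
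\[
S-p=\frac{UJ}{2-U+\mu}\le\frac{(1-\Phi)(0.23+0.07\Phi)}{2\Phi+1.75}\,.
\]
The resulting elementary lower bound for $\mathcal V$ on $[-0.6,1]$ has its minimum, about $-0.85$, near $\Phi=-0.32$. So $\mathcal V\ge-0.911\Omega_0$ on the rise. On the tail with $-0.75\le\Phi\le-0.68$ we have $\mathcal V\ge\Omega-3\theta^2\ge-0.911\Omega$. For $s>34$ we have $\Phi<-\frac12$ and $0\le n\le0.012$, so $\mathcal V\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coercive}]
{\bf STEP 1:} \emph{The weight $m_1$.} For $k\le\frac12$ we have $\Pi(k)\le0.58k^{1/3}$. We choose $\gamma_0\le0.01$ so that $\Pi(k+\gamma_0)\le\Pi(k)+g'(b)/4$. For $s\ge0$, the mean of $k$ with respect to $k^2(k+\gamma_0)e^{-ks}dk$ on $[0,\frac12]$ is at most $\min\{\frac12,\frac4s\}$. By Jensen's inequality and \eqref{qlow}, the mean of $\Pi(k)$ is at most $q/2$. As $q'\le0$ on the tail and $|q'|\le5$ on the rise, integration of \eqref{Qg} gives
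\[
\int_0^{1/2}k^2\QQ_{k+\gamma_0}(V)\,dk\ge\frac14\int_{s>0}q|m_1'|V^2-\int_{s<0}e^{-6s/5}V^2.
\]
Define $\NN(V)=\int NV^2$, where $N=\frac65\Omega e^{-6s/5}$ for $s\le34$ and $N=\frac1810^{-8}q|m_1'|$ for $s>34$. For $s>34$ we have $|m_1'|\ge5s^{-4}e^{-\gamma_0s}$, so $N\ge\frac65e^{-6s/5}$. Lemma~\ref{schr} now implies
\begin{equation}\label{two}
\QQ\ge-0.915\,\NN\,,\qquad\mbox{and}\quad\QQ(V)\ge0.999\,\NN(V)\ \mbox{ if }V(x_*)=0\,.
\end{equation}

{\bf STEP 2:} \emph{The constraint.} It says that $V$ is $\NN$-orthogonal to $\hat U=\frac65\Omega_0mU/N$. We claim that
\begin{equation}\label{angle}
\NN(\hat U-U)^{1/2}\le0.03\,\NN(U)^{1/2}.
\end{equation}
We have $\NN(U)\ge0.79$. For $s>0$, $m_1\le\min\{\frac1{24},2s^{-3}\}$ and $m_1^2\le s^{-2}|m_1'|$. Hence the term $10^{-8}m_1$ on $s\le34$ and the whole region $s>34$ together contribute less than $0.003\,\NN(U)^{1/2}$ to the left-hand side.

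What remains is $(\Omega_0/\Omega-1)U$ on $s\le34$. It vanishes where $U\ge\frac74$, and so identically if $\kappa\le\frac38$. Otherwise, by Lemma~\ref{lower}, $(\Omega_0-\Omega)^2/(\Omega_0\Omega)$ is zero for $x\le6$, at most $0.134$ for $x\le15$, and at most $1.07$ beyond. Comparing with the part $1.3\le x\le6$ of $\NN(U)$, we bound the squared relative norm by
\[
\Big(\frac76\Big)^2\,\frac{0.134+1.07e^{-10.8}}{e^{5.64}-1}<0.026^2.
\]
This proves \eqref{angle}.

{\bf STEP 3:} \emph{Conclusion.} Let $V\ne0$ satisfy the constraint, and let $e$, $e'$ be the $\NN$-unit multiples of $V$ and $U$. By \eqref{angle} their scalar product is at most $0.03$ in modulus. Moreover $\QQ(e')=0$, since $MU'=0$. By \eqref{two}, the eigenvalues of $\QQ$ on their span satisfy $\lambda_0\ge-0.915$ and $\lambda_1\ge0.999$. Therefore
\[
\QQ(e)=\QQ(e)+\QQ(e')\ge0.97\lambda_1+1.03\lambda_0\ge0.02\,.
\]
Finally, $N\ge m/C$, and \eqref{Qg} gives $\QQ(V)\ge\|V'\|_m^2/C-C\|V\|_m^2$. The theorem follows.
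\end{proof}

\subsection{Non-linear stability}
\begin{proof}[Proof of Theorem~\ref{main2}]
In the variables of Section~\ref{sec:pre}, and after rescaling time, \eqref{EE} becomes
\[
\partial_tW=\partial_x\big(W''+\e\DD[W]-g(W)\big)\,.
\]
The semigroup generated by $\partial_x^3+\e\partial_x\DD$ gains one derivative at the cost $t^{-3/4}$, in $L^2$ and in $L^2(e^{-6x/5}dx)$. Duhamel's formula thus gives a unique local solution with $W-U\in H^1\cap L^2(e^{-6x/5}dx)$. It is smooth for $t>0$ and continues while its $H^1$ norm is bounded.

We write $W(t,x+X(t))=U+v$ and $V=\int_{-\infty}^xv$. We have $\|V\|_m\le C\|v\|_m$, since this holds for each of the exponential weights that make up $m$. As $\int mU^2>0$, the implicit function theorem determines $X(t)$ by $\int mUV=0$ while $\|V\|_m+\|v\|_{H^1}$ is small. Initially this quantity and $|X|$ are at most $C\delta$. With $\mathcal R=6(U-1)v^2+2v^3$,
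\[
\partial_tV=MV'+\dot X(U+v)-\mathcal R\,.
\]
Testing with $mU$ gives $|\dot X|\le C(\|V\|_m+\|v\|_m)$. Testing with $mV$ and using Theorem~\ref{coercive}, we find $c_1>0$ with
\[
\frac d{dt}\|V\|_m^2=-\QQ(V)-\dot X\int m'V^2-2\int mV\mathcal R\le-2c_1\big(\|V\|_m^2+\|v\|_m^2\big)\,.
\]
Hence
\begin{equation}\label{wdecay}
e^{c_1t}\|V\|_m^2+\int_0^te^{c_1t'}\big(\|v\|_m^2+\dot X^2\big)\,dt'\le C\delta^2.
\end{equation}

Let $\Theta=\int(|p|+|p'|)v^2$. Splitting the integral at $x=c_1t/4$ and using \eqref{decay}, we get
\[
\Theta\le Ce^{c_1t}\|v\|_m^2+C(1+t)^{-4/3}\|v\|_{L^2}^2\,.
\]
The unweighted energy estimates are
\begin{align*}
\frac d{dt}\|v\|_{L^2}^2+\e\|v\|_{\dot H^{2/3}}^2&\le C\big(\Theta+|\dot X|\,\|v\|_{L^2}\big)\,,\\
\frac d{dt}\|v'\|_{L^2}^2+\e\|v\|_{\dot H^{5/3}}^2&\le C\big(\Theta+\dot X^2+\|v'\|_{L^2}^2+\|v'\|_{L^3}^3\big)\,.
\end{align*}
By \eqref{wdecay} and Gronwall's lemma, the first gives $\|v\|_{L^2}^2+\int_0^t(\Theta+\|v\|_{\dot H^{2/3}}^2)\le C\delta^2$. In the second we use $\|v'\|_{L^3}^3\le C\|v'\|_{L^2}\|v\|_{\dot H^{5/4}}^2$ and interpolate between $\dot H^{2/3}$ and $\dot H^{5/3}$. This yields
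\[
\frac d{dt}\|v'\|_{L^2}^2+\|v'\|_{L^2}^2\le C\big(\Theta+\dot X^2+\|v\|_{\dot H^{2/3}}^2\big)\,.
\]
So $\|V\|_m+\|v\|_{H^1}\le C\delta$, the smallness persists, and the solution is global. The right-hand side above is integrable in time, so $\|v'\|_{L^2}\to0$ and $\|v\|_{L^\infty}\to0$. By \eqref{wdecay}, $X(t)$ converges exponentially fast and $V$ decays exponentially in $L^2(-\infty,c_1t/4)$. Interpolation with $\|V''\|_{L^2}\le C\delta$ gives the same for $v$ in $L^\infty(-\infty,c_1t/4)$. Replacing $X(t)$ by its limit finishes the proof.
\end{proof}

\appendix
\section{The characteristic equation}\label{app:roots}
For $\e,q>0$, the function $P(z)=z^2+\e z^{1/3}-q$ has exactly three zeros on the principal branch: one positive zero $\lambda$ and a conjugate pair with negative real part, see \cite{ACH} and \cite[Lemma~B.1]{ACD}. We write
\[
z_1=-\zeta+i\eta=\omega e^{i(\pi-\vartheta)},\qquad\varphi=\frac{\pi-\vartheta}3\,,\qquad\chi=\frac{z_1}{P'(z_1)}
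\]
for the zero with $\eta>0$. The equation $P(z_1)=0$ gives $0<\vartheta<2\pi/5$ and
\begin{equation}\label{rootid}
2\zeta\eta=\e\omega^{1/3}\sin\varphi\,,\qquad q=\zeta^2-\eta^2+2\zeta\eta\cot\varphi\,,\qquad\frac1\chi=\frac53+\frac{q\,e^{2i\vartheta}}{3\omega^2}\,.
\end{equation}

\begin{lem}\label{roots}
\begin{enumerate}
\item We have $\zeta^2\ge0.39q$ and $2|\chi|\le1.3$.
\item If $\e\le0.6314$ and $q\ge0.863$, then $\vartheta\le\pi/8$ and
\[
\e\omega^{1/3}\le\omega^2\le q\le\min\{1.261\omega^2,1.465\zeta^2\},\qquad2|\chi|\le1.06\,.
\]
Moreover, $-0.18\le\arg\chi\le0$, $0<\partial_q\zeta\le0.53/\zeta$, and $\zeta+0.8\eta$ increases with $q$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $q/\zeta^2=1-\tan^2\vartheta+2\tan\vartheta\cot\varphi$. For $\vartheta\le63^\circ$ this is at most $\sin^{-2}39^\circ<2.53$. For larger $\vartheta$ it is at most $2.56$, since $\cot\varphi\le\cot36^\circ<\tan63^\circ$. As $\cos^2\vartheta\cos2\vartheta\ge-\frac18$, we get $\mathrm{Re}(1/\chi)\ge1.55$. This proves (i).

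By \eqref{rootid}, $q/\omega^2=\sin(2\vartheta+\varphi)/\sin\varphi$ and
\[
q\e^{-6/5}=\sin(2\vartheta+\varphi)\,(\sin\varphi)^{1/5}(\sin2\vartheta)^{-6/5}.
\]
The right-hand side is injective in $\vartheta$, by uniqueness of $z_1$, and hence decreasing. At $\pi/8$ it is less than $1.435$, so $\vartheta\le\pi/8$ in case (ii). The bounds on $q$ and $\chi$ follow from \eqref{rootid}, which also gives $\arg\chi\ge-\vartheta$. Finally, $\partial_q(\zeta-i\eta)=\chi e^{i\vartheta}/\omega$ has its argument in $[0,\pi/8]$.
\end{proof}

\section{The linearised equation}\label{app:G}
The splitting into pole and branch cut contributions below is classical for fractionally damped oscillators, see \cite{BK}.

\begin{lem}\label{G}
The function $\GG_q(y)=\frac1{2\pi}\int e^{i\xi y}P(i\xi)^{-1}d\xi$ is continuous, its derivative jumps by $1$ at the origin, and
\[
\GG_q(y)=-\frac{e^{\lambda y}}{P'(\lambda)}\quad(y<0),\qquad\GG_q(y)=2\,\mathrm{Re}\,\frac{e^{z_1y}}{P'(z_1)}+\int_0^\infty e^{-ky}\rho(k)\,dk\quad(y>0),
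\]
where
\begin{equation}\label{rho}
\rho(k)=\frac{\sqrt3}{2\pi}\,\frac{\e k^{1/3}}{(q-k^2)^2-(q-k^2)\e k^{1/3}+\e^2k^{2/3}}\,.
\end{equation}
Uniformly for $0\le\e\le1$ and $q$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{Gbound}
|\GG_q|+|\GG_q'|\le C\big(e^{-|y|/C}+\e(1+|y|)^{-4/3}\big)\,.
\end{equation}
Every $v\in C_b^2(\R)$ satisfies $v=\GG_q*(v''+\e\DD[v]-qv)$.
\end{lem}
\begin{proof}
The formulae follow by closing the contour to the right for $y<0$, and by folding it around the negative axis for $y>0$. The jump condition and Lemma~\ref{roots}(i) give $\int k\rho\,dk\le1$, while $\rho\le C\e k^{1/3}$ for $k^2\le q/2$. This proves \eqref{Gbound} for $\e>0$; for $\e=0$ it is explicit. The last assertion follows from Fubini's theorem.
\end{proof}

\begin{lem}\label{filter}
Let $\e\le0.6314$, $q\ge0.863$ and $a=\zeta+\theta\eta$ with $0\le\theta\le0.8$. Then $(\partial_y+a)^2\GG_q'(y)<0$ for all $y\ne0$.
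\end{lem}
\begin{proof}
This is clear for $y<0$. For $y>0$,
\begin{align*}
-e^{\zeta y}(\partial_y+a)^2\GG_q'={}&\int_0^\infty k(k-a)^2e^{(\zeta-k)y}\rho\,dk\\
&+2|\chi|\eta^2(1+\theta^2)\cos(\eta y-\varphi_0)\,,
\end{align*}
where $\varphi_0=2\arctan\theta-\arg\chi\in[0,\frac\pi2]$. The last term can be negative only if $\eta y=\frac\pi2+\varphi_0+t$ with $t>0$, and then it is at least $-1.06\eta^2(1+\theta^2)t$.

For $k\le\zeta$ the denominator in \eqref{rho} is at most $q^2$, so \eqref{rootid} and Lemma~\ref{roots}(ii) give $\rho\ge0.4\,\zeta\eta\,\omega^{-13/3}k^{1/3}$. The measure $v^{4/3}(1-v)^2dv$ on $[0,1]$ has mass $\frac{27}{455}$, and $1-v$ has mean $\frac9{16}$ with respect to it. We use Jensen's inequality and $\zeta/\eta\ge\cot\frac\pi8$. The integral is then at least
\[
0.4\cdot\tfrac{27}{455}\big(\cos\tfrac\pi8\big)^{13/3}\zeta\eta\,e^{9\zeta y/16}\ge0.04\,\eta^2e^{1.357\eta y}\ge1.2\,\eta^2(1+\theta^2)\,t\,.\qedhere
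\]
\end{proof}

\end{document}
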